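\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Cup-Length, Characteristic Classes, and Automata\\ for Real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1982 Stong determined the mod $2$ cup-length of the Grassmannian of
$k$-planes in $\R^n$ for $k\le 4$. We prove that for every $k$ the
cup-length is determined from the binary digits of $n$ by a finite automaton,
and we show how to construct this automaton. The same holds for the heights of
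the Stiefel--Whitney classes, for the zero-divisor cup-lengths, and for the
cup-lengths of flag manifolds. It follows that a proposed formula of the
classical type for any of these quantities can be proved or refuted
mechanically. For $k=5$ we go further and give a closed formula for the
cup-length, valid for all $n\ge 17$.
\end{abstract}

\section{Introduction}

The \emph{cup-length} of a space $X$ is the largest number of classes of
positive degree in $H^*(X;\F)$ whose product is nonzero. It is the classical
lower bound for the Lusternik--Schnirelmann category of $X$. We write
$\cl(k,n)$ for the cup-length of the Grassmannian $G_k(\R^n)$ of $k$-planes in
$\R^n$, where $n\ge k\ge1$.

By a theorem of Borel \cite{Borel}, the ring $H^*(G_k(\R^n);\F)$ is generated
by the Stiefel--Whitney classes $w_1,\dots,w_k$ of the tautological bundle.
The relations say that $(1+w_1+\dots+w_k)^{-1}$ vanishes in degrees
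$n-k+1,\dots,n$. Thus $\cl(k,n)$ is the largest value of
$|a|=a_1+\dots+a_k$ for which $w^a=w_1^{a_1}\cdots w_k^{a_k}$ is nonzero.

The simplest interesting case is $k=2$. Here $w_1^{2r}w_2^{n-2-r}$ is nonzero
exactly when $r+1$ is a power of $2$, and so
\[
\cl(2,n)=n+2^s-3\qquad\text{for } 2^s<n\le 2^{s+1}.
\]
Although the ring has a short presentation, the answer already depends on the
binary expansion of $n$. The general problem is the following.

\medskip
\centerline{Given $k$, determine $\cl(k,n)$ for all $n$.}
\medskip

\noindent
Berstein \cite{Berstein} and Hiller \cite{Hiller} treated $k=2$ and some
special values of $n$. Stong \cite{Stong} found the height of $w_1$ for all
$k$ and $n$, and solved the problem for $k\le4$. As far as we know, the problem
has since remained open for every $k\ge5$. Each single value is of course a
finite computation; the difficulty is to describe all the values at once.

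Our description uses finite automata. A set $X\subseteq\N^d$ is
\emph{automatic} if there is a finite automaton that reads the binary digits of
the $d$ coordinates in parallel, least significant first and padded with any
number of zeros, and accepts precisely the members of $X$. A function is
\emph{synchronized} \cite{CM} if its graph is automatic. The function
$\cl(2,n)$ above is an example.

In Section~\ref{sec:aut} we prove that $n\mapsto\cl(k,n)$ is synchronized for
every $k$, by an explicit construction. This solves the problem in the sense
that an algorithm, given $k$, produces a finite and exact description of all
the values. It does not give one closed formula in the two variables $k$ and
$n$, and the automata are large.

Several related quantities have been studied one case at a time. These include
the height of $w_2$ \cite{DK}, the zero-divisor cup-lengths that bound
topological complexity \cite{Davis,Pavesic,Radovanovic}, the Stiefel--Whitney
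obstructions to immersion \cite{Oproiu,HS}, and the cup-lengths of flag
manifolds \cite{KL}. In Section~\ref{sec:dec} we show that these too are
synchronized functions of $n$. In Section~\ref{sec:growth} we deduce fast
algorithms for $\cl(k,n)$, and some facts about its growth that hold for
every $k$.

Finally, in Section~\ref{sec:five} we give a closed formula for the first case
beyond Stong's, namely $k=5$. Its proof does not rely on machine computation.

\section{The cup-length}
\label{sec:aut}

All polynomials have coefficients in $\F$. We write $[x^\nu]H$ for the
coefficient of the monomial $x^\nu$ in $H$, and $\one=(1,\dots,1)$. Let
$e_1,\dots,e_k$ be the elementary symmetric polynomials in $x_1,\dots,x_k$,
and put
\[
\Delta_k=\prod_{i<j}(x_i+x_j),\qquad \delta=(k-1,\dots,1,0),\qquad
D_k=\Delta_k\,x^{\delta}.
\]
For a symmetric polynomial $F$ define
\begin{equation}\label{eq:bracket}
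\br{F}_{k,n}=[x^{(n-1)\one}]\,F D_k .
\end{equation}

Identify $w_i$ with $e_i$. The relations in Borel's presentation generate the
ideal spanned by the Schur polynomials $s_\lambda$ with $\lambda_1>n-k$, and
the class of top degree $k(n-k)$ is $s_{(n-k)\one}$. The coefficient of
$s_\lambda$ in $F$ is $[x^{\lambda+\delta}]F\Delta_k$
\cite[\S I.3]{Macdonald}, and $F\Delta_k$ is symmetric modulo $2$. Hence
$\br{F}_{k,n}$ is the value of $F$ on the fundamental class of $G_k(\R^n)$. By
Poincar\'e duality every nonzero monomial in the $w_i$ divides a nonzero
monomial of top degree. Therefore
\begin{equation}\label{eq:cl}
\cl(k,n)=\max\{\,|a| \ :\ \br{e^a}_{k,n}=1\,\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $k\ge1$ the function $n\mapsto\cl(k,n)$ is synchronized. An
automaton for it can be constructed from $k$.
\end{theorem}

We use two known tools. The first is the coefficient automaton below. It is a
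special case of the multivariate form of Christol's theorem
\cite{Christol,DL,Salon}; see also \cite{RZ}. A similar degree bound underlies
the rationality of $F$-thresholds \cite{BMS}. We include the short proof
because we need the construction.

\begin{lemma}\label{lem:coef}
Let $D,f_1,\dots,f_r\in\F[x_1,\dots,x_K]$. Then the set
\[
\{(\nu,a)\in\N\times\N^r\ :\ [x^{\nu\one}]\,Df_1^{a_1}\cdots f_r^{a_r}=1\}
\]
is automatic, and an automaton for it can be constructed.
\end{lemma}

\begin{proof}
For $\epsilon\in\{0,1\}$, let $\Lambda_\epsilon$ be the linear map that sends
$x^{2\mu+\epsilon\one}$ to $x^\mu$ and all other monomials to $0$. Since
$G(x)^2=G(x_1^2,\dots,x_K^2)$, we have
\begin{equation}\label{eq:step}
[x^{(2\nu'+\epsilon)\one}]\,G^2H=[x^{\nu'\one}]\,G\cdot\Lambda_\epsilon H .
\end{equation}
Choose $h$ such that both $D$ and $f_1\cdots f_r$ have degree at most $h$ in
each variable (we may assume that no $f_i$ is zero). The states of the
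automaton are the polynomials of degree at most $h$ in each variable, and the
initial state is $D$. On reading the digit $\epsilon$ of $\nu$ and the digits
$\alpha\in\{0,1\}^r$ of $a$, the automaton moves from $H$ to
$\Lambda_\epsilon(f^\alpha H)$. This polynomial has degree at most $(h+h)/2$
in each variable, so it is again a state.

Suppose the automaton is in state $H$, and the unread digits represent
$(\nu',a')$. By \eqref{eq:step} and induction,
$[x^{\nu\one}]Df^a=[x^{\nu'\one}]Hf^{a'}$. When the input is exhausted, the
right side is the constant term of $H$. So we accept when this constant term
is $1$.
\end{proof}

The second tool is B\"uchi's theorem \cite{Buchi,BHMV}: a set defined by a
first-order formula from addition, order and given automatic sets is
automatic, and an automaton for it can be constructed. We apply it as in
\cite{ARS}, guessing digits from the least significant end and then
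complementing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The idea is to guess the exponents $a$ in \eqref{eq:cl} digit by digit, and to
check the guess with Lemma~\ref{lem:coef}.

In detail, apply the lemma with $D=D_k$ and $f_i=e_i$; we may take $h=2k$. A
borrow bit converts the digits of $n$ to those of $n-1$. This gives a
deterministic automaton $M_1$ that accepts $(n,a)$ if and only if $n\ge k$ and
$\br{e^a}_{k,n}=1$.

Next we build a nondeterministic automaton $M_2$ with input $(n,L)$. It
guesses the digits of $a_1,\dots,a_k$, runs $M_1$, and computes the digits of
$|a|$ using a carry less than $k$. It also records whether the part of $|a|$
computed so far is less than, equal to, or greater than the part of $L$ read
so far. A state is accepting if $M_1$ accepts, the carry is $0$, and the
record shows $|a|\ge L$. The guessed numbers may be longer than the input, so
we also declare a state accepting if an accepting state can be reached from it
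by reading zeros. By \eqref{eq:cl}, $M_2$ accepts $(n,L)$ if and only if
$n\ge k$ and $\cl(k,n)\ge L$.

Requiring $|a|>L$ instead gives an automaton $M_3$ for the condition
$\cl(k,n)>L$. We determinize both automata, complement $M_3$, and take the
product. The result accepts $(n,L)$ if and only if $n\ge k$ and $L=\cl(k,n)$.
\end{proof}

\begin{example}\label{ex:two}
For $k=2$ we have $D_2=(x_1+x_2)x_1$. If $0\le r\le n-2$, then
\[
\br{e_1^{2r}e_2^{\,n-2-r}}_{2,n}=[x_1^{r}x_2^{r+1}](x_1+x_2)^{2r+1}
=\binom{2r+1}{r}\bmod 2 .
\]
This is $1$ exactly when $r$ and $r+1$ have no binary digit $1$ in common,
that is, when $r+1$ is a power of $2$. Maximizing $n-2+r$ gives the formula
in the introduction.
\end{example}

\section{Decision problems about characteristic classes}
\label{sec:dec}

The construction applies to other quantities as well. The \emph{height} of a
class $f$ is the largest $L$ with $f^L\ne0$. For $r\ge2$, the $r$-th
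\emph{zero-divisor cup-length} of $X$ is the largest number of elements in the
kernel of the multiplication map $H^*(X;\F)^{\otimes r}\to H^*(X;\F)$ whose
product is nonzero.

\begin{theorem}\label{thm:var}
Fix $k\ge1$. Each of the following is a synchronized function of $n\ge k$, and
an automaton for it can be constructed:
\begin{itemize}
\item[(a)] the height in $H^*(G_k(\R^n);\F)$ of a given polynomial $f$ in
$w_1,\dots,w_k$ with no constant term;
\item[(b)] for given $r\ge 2$, the $r$-th zero-divisor cup-length of
$G_k(\R^n)$;
\item[(c)] the largest degree in which the dual Stiefel--Whitney class
$\overline w$ of the tangent bundle of $G_k(\R^n)$ is nonzero;
\item[(d)] for given $k_1+\dots+k_t=k$, the cup-length of the flag manifold
\[
O(n)/\bigl(O(k_1)\times\dots\times O(k_t)\times O(n-k)\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
In each case we define the graph of the function by a first-order formula from
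one of the sets in Lemma~\ref{lem:coef}.

(a) By Poincar\'e duality, $f^L\neq0$ if and only if there is an $a$ with
$\br{f^Le^a}_{k,n}=1$.

(b) Use $r$ blocks of $k$ variables. Let $e_i^{(j)}$ be the elementary
symmetric polynomials in the $j$-th block, and let $D$ be the product of the
$r$ copies of $D_k$. The kernel of multiplication is generated as an ideal by
the elements $e_i^{(1)}+e_i^{(j)}$ with $j\ge2$. Its $L$-th power is nonzero
if and only if there are exponents $b_{ij}$ with sum $L$, and exponents
$a_{ij}$, such that
\[
[x^{(n-1)\one}]\ D\prod_{i,\ j\ge2}\bigl(e_i^{(1)}+e_i^{(j)}\bigr)^{b_{ij}}
\prod_{i,j}\bigl(e_i^{(j)}\bigr)^{a_{ij}}=1 .
\]

(c) Let $\gamma$ be the tautological bundle. The direct sum of the tangent
bundle and $\gamma\otimes\gamma$ is isomorphic to $n\gamma$. If $q\ge n$ is a
power of $2$, then $w(\gamma)^q=1$ by \eqref{eq:bracket} and duality. So
\[
\overline w=(1+e_1+\dots+e_k)^{q-n}\prod_{i<j}(1+x_i+x_j)^2 .
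\]
The part of degree $L$ is nonzero if and only if there is an $a$ with
$L+\sum_i ia_i=k(n-k)$ and $\br{\overline w\,e^a}_{k,n}=1$. The powers of $2$
form an automatic set, so we may quantify over $q$.

(d) Split $x_1,\dots,x_k$ into blocks of sizes $k_1,\dots,k_t$. The cohomology
ring is generated by the elementary symmetric polynomials of the blocks
\cite{Borel}. Evaluation on the fundamental class is given by
\eqref{eq:bracket} with $\delta$ replaced by
$(k_1-1,\dots,0,\ \dots,\ k_t-1,\dots,0)$. This is the Gysin formula for
complex flag manifolds \cite{DP}, which carries over modulo $2$ because the
real and complex rings agree up to doubling of degrees. The rest of the proof
is that of Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:dec}
Consider first-order sentences about $\N$ built from addition, order, given
automatic sets, and finitely many of the functions in
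Theorems~\ref{thm:main} and~\ref{thm:var}. It is decidable whether such a
sentence is true.
\end{corollary}

\begin{proof}
This follows from the two theorems and B\"uchi's theorem.
\end{proof}

For example, suppose that a formula for $\cl(k,n)$, with $k$ fixed, is built
from linear expressions in $n$ and in powers of $2$ specified by linear
inequalities, using rounding and finitely many cases. Stong's formulas are of
this kind. Then we can decide whether the formula holds for all $n$, or for
all large $n$, and we can construct an automaton for the set of exceptions.

\section{Computation and growth}
\label{sec:growth}

The dimension of $H^*(G_k(\R^n);\F)$ is $\binom nk$, so a direct calculation
of the cup-length works in a space whose size is exponential in the number of
digits of $n$. The automaton avoids this.

\begin{theorem}
For fixed $k$, the number $\cl(k,n)$ can be computed in time $O(\log n)$. If
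$k$ is part of the input, it can be computed in time $k^{O(k)}(\log n)^2$.
\end{theorem}

\begin{proof}
We have $\cl(k,n)\le kn$, so $O(\log kn)$ digits suffice. For fixed $k$, we
search the automaton of Theorem~\ref{thm:main}, one digit at a time, for an
accepting path whose first coordinate spells $n$. Its second coordinate
spells $\cl(k,n)$.

For the second assertion we simulate $M_2$ without determinizing it. The
transitions of Lemma~\ref{lem:coef} are linear maps on a space of dimension
$(2k+1)^k$, and acceptance is the nonvanishing of a linear form. So for each
value of the carry and of the comparison record, it is enough to store a basis
for the span of the polynomials reached so far. This costs $k^{O(k)}$
operations per digit and decides whether $\cl(k,n)\ge L$. A binary search over
$L$ finishes the computation.
\end{proof}

Some features of the known formulas persist for every $k$.

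\begin{theorem}\label{thm:growth}
Fix $k\ge1$.
\begin{itemize}
\item[(a)] Let $u\ge1$ and $v$ be integers. There is a period $\pi\ge1$ such
that $\cl(k,u2^s+v)=A2^s+B$ for all large $s$, where $A$ and $B$ are rational
numbers depending only on $s\bmod\pi$.
\item[(b)] The numbers $\liminf_n \cl(k,n)/n$ and $\limsup_n\cl(k,n)/n$ are
rational and computable.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The set of pairs $(2^s,\cl(k,u2^s+v))$ is automatic. Choose $c\ge1$ such
that the second coordinate is always less than $2^{s+c}$, and write each pair
with exactly $s+c$ digits. We obtain a regular language with at most one word
of each length. Such a language is a finite union of sets of the form $xy^*z$
\cite{PS,Shallit}. When $y$ is nonempty, summing a geometric series shows that
the second coordinate of $xy^tz$ is $A2^s+B$, with $A$ and $B$ rational and
independent of $t$. Take for $\pi$ a common multiple of the lengths of the
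nonempty words $y$.

(b) Schaeffer and Shallit \cite{SS} proved that, for an infinite automatic set
of pairs $(p,q)$ with $q>0$, the limit superior of $p/q$ is rational or
infinite, and is computable. Apply this to the pairs $(\cl(k,n),n)$ and
$(n,\cl(k,n))$ with $n>k$. Both limits are finite and positive, since
$w_k^{n-k}\neq0$ gives $n-k\le\cl(k,n)\le kn$.
\end{proof}

\section{Grassmannians of five-dimensional subspaces}
\label{sec:five}

We now determine the cup-length for $k=5$. Every $n\ge17$ has exactly one
expression of the form used in the next theorem.

\begin{theorem}\label{thm:five}
Let $M\ge8$ be a power of $2$, and let $n=2M+m$ with $1\le m\le 2M$. Then
\[
\cl(5,n)=\begin{cases}
13M/2-9, & \text{if } m=1;\\
13M/2-7, & \text{if } m=2;\\
7M-6, & \text{if } m=3;\\
7M-4, & \text{if } m=4;\\
7M+\lfloor 3m/2\rfloor-9, & \text{if } 5\le m\le M;\\
35M/4-9, & \text{if } m=M+1;\\
15M/2+\lfloor 3m/2\rfloor-9, & \text{if } M+2\le m\le 2M.
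\end{cases}
\]
\end{theorem}

In particular, for $k=5$ the two limits in Theorem~\ref{thm:growth}(b) are
$21/8$ and $7/2$.

The idea is to follow the automaton of Lemma~\ref{lem:coef} backwards, from
the most significant digit. A count of degrees forces the leading digits of
$a_1$ and $a_2$ to be large. After these digits, the acceptance condition
becomes a sum of evaluations at five points, and a local calculation at one of
them finishes the proof. The use of the variables $x_i$, and of their powers
with exponent a power of $2$, follows Stong \cite{Stong}.

For $N$ a power of $2$, let $C_N$ be the linear map that sends
$x^{N\mu+(N-1)\one}$ to $x^\mu$ and all other monomials to $0$. As in
\eqref{eq:step},
\begin{equation}\label{eq:top}
[x^{(tN-1)\one}]\,K^NH=[x^{(t-1)\one}]\,K\cdot C_NH .
\end{equation}
We will often use the identity $\br{F}_{k,n}=\br{e_k^jF}_{k,n+j}$. We write
$\Sigma_\lambda$ for the sum of the distinct monomials whose exponents are a
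permutation of $\lambda$, padded with zeros. Since $e_1e_2=\Sigma_{21}+e_3$,
\begin{equation}\label{eq:e12}
e_1e_2\equiv e_3 \pmod{x_1^2,\dots,x_k^2}.
\end{equation}

\subsection{Three lemmas}

Let $I\subseteq\{1,\dots,k\}$, and let $W$ be its stabilizer in the symmetric
group $S_k$. Write $\Delta_k=R\,\Delta_W$, where $R$ is the product of the
$x_i+x_j$ with $i\in I$ and $j\notin I$. Put $A(g)=\sum_{\sigma\in W}\sigma g$.

\begin{lemma}\label{lem:sym}
Let $\ell_0$ be a $W$-invariant linear form on $\F[x_1,\dots,x_k]$. Put
$\ell(H)=\sum_\tau\ell_0(\tau H)$, where $\tau$ runs over representatives of
the cosets $W\tau$ in $S_k$. If $F$ is symmetric and $A(g)=\Delta_W$, then
\[
\ell(FD_k)=\ell_0(FR^2\Delta_W\,g).
\]
\end{lemma}

\begin{proof}
Put $g_0=\sum_\tau\tau x^\delta$. Then $A(g_0)=\Delta_k=A(Rg)$. Because
$F\Delta_k$ is symmetric and $\ell_0$ is $W$-invariant,
\[
\ell(FD_k)=\ell_0\bigl(F\,A(Rg)\,g_0\bigr)=\ell_0\bigl(F\,Rg\,A(g_0)\bigr)
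=\ell_0(FR^2\Delta_W\,g). \qedhere
\]
\end{proof}

Let $P_i\in\F^5$ be the point whose $i$-th coordinate is $0$ and whose other
coordinates are $1$. For $k\in\{4,5\}$ and $c\in\N^k$ with
$\deg(e^cD_k)\equiv-k\pmod N$, define
\[
\lambda_4(c)=\bigl(C_N(e^cD_4)\bigr)(1,1,1,1),\qquad
\lambda_5(c)=\sum_{i=1}^5\bigl(C_N(e^cD_5)\bigr)(P_i).
\]

\begin{lemma}\label{lem:local}
Let $N\ge8$ be a power of $2$.
\begin{itemize}
\item[(a)] If $\lambda_4(c)=1$, then $3c_1+2c_2+c_3\le5N-14$. If
$(c_1,c_2,c_3)=(N-2,N-5,0)$, then $\lambda_4(c)=1$.
\item[(b)] If $\lambda_5(c)=1$, then $c_1,c_2<N$ and
$c_1+c_2+c_3+c_5\le3N-8$. Conversely, $\lambda_5(c)=1$ if this sum equals
$3N-8$, the number $c_3$ is even, and $(c_1,c_2)$ is one of
\[
(N-1,N-1),\qquad (N-2,N-1),\qquad (N-1,N-5).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first pass to local coordinates. Write $E_i$ for the elementary symmetric
polynomials in $x_1,\dots,x_4$, and put $z=x_5$. For $k=5$ we then have
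$e_i=E_i+zE_{i-1}$, with $E_0=1$ and $E_5=0$. Take $I=\{1,2,3,4\}$ and
\[
g=x_1^3(x_1+x_2)^2(x_1+x_3)=x_1^3x_2^2x_3+x_1^4x_2^2+x_1^5x_3+x_1^6 .
\]
Each of the last three monomials is fixed by a transposition in $W$, so
$A(g)=\Delta_4$. By Lemma~\ref{lem:sym},
\[
\lambda_4(c)=\bigl(C_N(E^c\Delta_4g)\bigr)(1,1,1,1),\qquad
\lambda_5(c)=\bigl(C_N(e^cR^2\Delta_4g)\bigr)(P_5).
\]

In each case we are summing the coefficients of those $x^\nu$ for which
$\nu_1,\dots,\nu_4\equiv-1\pmod N$ and, when $k=5$, also $\nu_5=N-1$. The
condition on $\nu_1$ follows from the others by homogeneity. Also
$[t^{N-1}](1+t)^j=1$ if and only if $j\equiv-1\pmod N$. So we may set $x_1=1$
and $x_i=1+t_i$ for $2\le i\le4$, and take the coefficient of
$(t_2t_3t_4)^{N-1}$ or $(t_2t_3t_4z)^{N-1}$.

This coefficient is the component of top degree in the quotient by the $N$-th
powers of the variables. That component is one-dimensional over $\F$, so the
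coefficient is unchanged by an invertible linear substitution. We substitute
\[
(x_1,x_2,x_3,x_4,z)=(1,\ 1+u,\ 1+v,\ 1+u+v+w,\ y+w).
\]
With $T=u^2+uv+v^2$ and $B=uv(u+v)$, this gives
\begin{align*}
E_1&=w, & E_4&=1+T+B+(1+u)(1+v)w,\\
E_2&=T+(1+u+v)w, & \Delta_4&=B^2+BTw+Bw^3,\\
E_3&=B+(1+uv)w, & g&=u^2v,
\end{align*}
and
\[
\lambda_4(c)=[(uvw)^{N-1}]\,E^c\Delta_4\,u^2v,\qquad
\lambda_5(c)=[(uvwy)^{N-1}]\,e^cR^2\Delta_4\,u^2v .
\]

Both nonvanishing assertions will follow from
\begin{equation}\label{eq:theta}
[(uv)^{N-1}]\,\Theta=1,\qquad\text{where }\
\Theta=u^2v\bigl(BT^{N-4}+(u+v)B^2T^{N-6}\bigr).
\end{equation}
To prove this, note that $\Theta$ is the product of $T^{N-8}$ and the form
\[
(u^4v^2+u^3v^3)(u^8+u^4v^4+v^8)+u^4v^3(u+v)(u^6+v^6)
\]
of degree $14$. All exponents in $T^{N-8}$ are divisible by $8$. Hence only
the monomial $u^7v^7$ of this form contributes, and its coefficient is $1$.
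Finally, $[(uv)^j]T^j=1$ for every $j$, since $T^j$ is symmetric in $u,v$ and
$T(1,1)=1$. This proves \eqref{eq:theta}.

(a) Give $u$ and $v$ weight $1$, and $w$ weight $3$. The terms of $E_1$,
$E_2$, $E_3$ and $\Delta_4u^2v$ have weights at least $3$, $2$, $3$ and $9$
respectively. The monomial $(uvw)^{N-1}$ has weight $5N-5$. So
$\lambda_4(c)=1$ implies $3c_1+2c_2+3c_3\le5N-14$.

Now let $(c_1,c_2,c_3)=(N-2,N-5,0)$. We need the coefficient of $w$ in
$E_2^{N-5}E_4^{c_4}\Delta_4u^2v$. Write $E_4^{c_4}\equiv U+Vw\pmod{w^2}$,
where $U$ has constant term $1$ and no linear terms. As $N-5$ is odd, the
coefficient is
\[
u^2v\bigl((1+u+v)B^2T^{N-6}U+BT^{N-4}U+B^2T^{N-5}V\bigr).
\]
The last summand has no terms of degree below $2N-1$, and the part of degree
$2N-2$ of the whole expression is $\Theta$. Hence $\lambda_4(c)=1$.

(b) Give $u$ and $v$ weight $1$, and $w$ and $y$ weight $2$. Write $O(j)$ for
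terms of weight at least $j$. Then
\begin{align*}
e_1&=y, & e_4&=1+O(2),\\
e_2&=(w+T)+(u+v)w+O(4), & e_5&=y+w+O(4),\\
e_3&=w+B+O(4), & R^2&=1+O(2),
\end{align*}
and $\Delta_4=B^2+BTw+O(9)$. Since $e_1$ and $e_2$ have no constant term,
their $N$-th powers lie in $(u^N,v^N,w^N,y^N)$. So $\lambda_5(c)=1$ implies
$c_1,c_2<N$. The monomial $(uvwy)^{N-1}$ has weight $6N-6$, so
$\lambda_5(c)=1$ also implies $2(c_1+c_2+c_3+c_5)+9\le6N-6$. This is the
stated inequality.

Now assume the conditions of the converse. Then $e^cR^2\Delta_4u^2v$ has no
terms of weight below $6N-7$. Because $c_3$ is even and $c_2$ is odd, its part
of weight $6N-6$ is
\[
y^{c_1}(y+w)^{c_5}\,w^{c_3+1}\,u^2v\,
\bigl((w+T)^{c_2}BT+(w+T)^{c_2-1}(u+v)B^2\bigr).
\]
If $c_1=N-2$, then $c_5=N-5-c_3$ is odd. So in all three cases the coefficient
of $y^{N-1}$ in $y^{c_1}(y+w)^{c_5}w^{c_3+1}$ is $w^{2N-6-c_2}$. We must
therefore take the coefficient of $w^\rho$ in the last factor, where
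$\rho=c_2-N+5$ is $4$ or $0$. Both $\binom{c_2}{\rho}$ and
$\binom{c_2-1}{\rho}$ are odd, so what remains is $\Theta$. Hence
$\lambda_5(c)=1$.
\end{proof}

We also need two of Stong's values for $k=4$, together with monomials that
attain them.

\begin{lemma}\label{lem:four}
Let $M\ge8$ be a power of $2$, and let $t\in\{0,1\}$. Then
$\cl(4,2M-t)=9M/2-8-t$, and the maximum in \eqref{eq:cl} is attained at
\[
a=(2M-2,\ 2M-5,\ 0,\ M/2-1-t).
\]
\end{lemma}

\begin{proof}
The dimension of the manifold is $d=8M-16-4t$. Suppose that
$\br{e^a}_{4,2M-t}=1$. Then $\sum_i ia_i=d$, and every $a_i$ is less than
$2M$. If $a_1<M$ or $a_2<M$, then
\[
3|a|\le d+2a_1+a_2\le13M-19-4t<3(9M/2-7-t),
\]
which gives the required bound.

Now let $a$ be any vector with $\sum_i ia_i=d$ and $a_1,a_2\ge M$. Put
$c=a+(-M,-M,0,t)$ and $N=M$. By \eqref{eq:top} and \eqref{eq:e12},
\[
\br{e^a}_{4,2M-t}=[x^{\one}]\,e_3\,C_M(e^cD_4)=\lambda_4(c),
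\]
because $C_M(e^cD_4)$ is a linear form. If this equals $1$, then
Lemma~\ref{lem:local}(a) gives
\[
4|a|=d+3a_1+2a_2+a_3\le 18M-30-4t ,
\]
and so $|a|\le 9M/2-8-t$. The same lemma shows that the stated vector attains
this bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:five}}

Let $d=10M+5m-25$ be the dimension of $G_5(\R^n)$. We consider only vectors
$a\in\N^5$ with $\sum_i ia_i=d$, and call $a$ \emph{admissible} if
$\br{e^a}_{5,n}=1$. An admissible vector has all $a_i<4M$, since $n\le4M$. For
each $a$ we have
\begin{align}
2|a|&= d+a_1-a_3-2a_4-3a_5,\label{eq:two}\\
3|a|&\le d+2a_1+a_2,\label{eq:three}\\
4|a|&\le d+3a_1+2a_2+a_3.\label{eq:four}
\end{align}

\medskip\noindent\textbf{Case 1: $m\ge4$ and $m\ne M+1$.}
If $a$ is admissible and $a_1<3M$ or $a_2<2M$, then \eqref{eq:three} gives
$3|a|\le20M+5m-28$. This is at most three times the claimed value. So we may
assume that $a_1\ge3M$ and $a_2\ge2M$. Put
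\[
(N,K)=\begin{cases}
(M,\ e_1^3e_2^2e_5), & \text{if } m\le M;\\
(2M,\ e_1e_2), & \text{if } m>M,
\end{cases}
\]
and
\[
c=(a_1-4M+N,\ a_2-2M,\ a_3,\ a_4,\ a_5+N-m).
\]
Then $e^ae_5^{4M-n}=K^Ne^c$. We claim that
\begin{equation}\label{eq:reduce}
\br{e^a}_{5,n}=\lambda_5(c).
\end{equation}

Let $G=C_N(e^cD_5)$. If $N=2M$, then $G$ is a quadratic form. By
\eqref{eq:top} and \eqref{eq:e12}, the left side of \eqref{eq:reduce} is
$[x^\one]e_3G$. If $N=M$, then $G$ is a cubic form. In this case
$K\equiv e_3^2e_5e_1\equiv\Sigma_{33321}$ modulo the fourth powers of the
variables, so the left side is $[x^{3\one}]\Sigma_{33321}G$. In both cases we
obtain the sum of the coefficients of those monomials of $G$ that involve
exactly two variables. On the other hand, a monomial involving exactly $j$
variables contributes $5-j$ to $\sum_iG(P_i)$. For $1\le j\le3$ this is odd
only when $j=2$. This proves \eqref{eq:reduce}.

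If $a$ is admissible, then Lemma~\ref{lem:local}(b) and $c_5\ge N-m$ give
\[
3a_1+2a_2+a_3=16M-3N+(2c_1+c_2)+(c_1+c_2+c_3)\le16M+2N+m-11 .
\]
By \eqref{eq:four}, it follows that
\[
|a|\le (13M+N)/2+\lfloor3m/2\rfloor-9 .
\]
For $m\ge5$ this is the claimed value. It is the value of $|a|$ for the
vectors
\begin{align*}
&\bigl(4M-1,\ 2M+N-1,\ m-6,\ (m+M-N-2)/2,\ 0\bigr) &&(m\text{ even}),\\
&\bigl(4M-2,\ 2M+N-1,\ m-5,\ (m+M-N-3)/2,\ 0\bigr) &&(m\text{ odd}).
\end{align*}
Their entries are nonnegative, since $m\ge5$ if $N=M$, and $m\ge M+2$ if
$N=2M$. They satisfy $\sum_i ia_i=d$, and they are admissible by
\eqref{eq:reduce} and Lemma~\ref{lem:local}(b).

It remains to treat $m=4$. If $a$ is admissible and $|a|\ge7M-3$, then
\eqref{eq:two} forces $a=(4M-1,3M-2,0,0,0)$. But then
$c_1+c_2+c_3+c_5=3M-7$, contrary to Lemma~\ref{lem:local}(b). The vector
$(4M-1,3M-5,2,0,0)$ has $c=(M-1,M-5,2,0,M-4)$. It is admissible by the same
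lemma, and it has $|a|=7M-4$.

\medskip\noindent\textbf{Case 2: $m=3$.}
The bound $|a|\le7M-6$ follows from \eqref{eq:two}. We show that
$a=(4M-2,3M-4,0,0,0)$ is admissible. Put $F=e_1^{2M-2}e_2^{M-4}$. By
\eqref{eq:e12}, $\br{e^a}_{5,n}=\br{e_3^{2M}F}_{5,n}$. Apply
Lemma~\ref{lem:sym} with $I=\{3,4,5\}$, $g=x_1x_3^2x_4$ and
\[
\ell_0(H)=[(x_1x_2)^{n-1}(x_3x_4x_5)^2]\,H .
\]
Here $\Delta_Wg=D_2(x_1,x_2)D_3(x_3,x_4,x_5)$. The form $D_3$ has degree $6$,
and its coefficient of $(x_3x_4x_5)^2$ is $1$. So we may set $x_3=x_4=x_5=0$
in $FR^2$, which turns $R$ into $(x_1x_2)^3$. Thus
\[
\br{e^a}_{5,n}=\br{e_1^{2M-2}e_2^{M+2}}_{2,n}=1
\]
by Example~\ref{ex:two}.

\medskip\noindent\textbf{Case 3: $m\in\{1,2\}$.}
If $a$ is admissible and $a_1<2M$, then \eqref{eq:three} gives
$3|a|\le18M+5m-28$, which is less than three times the claimed value. So
assume that $e^a=e_1^{2M}e^b$ with $b\in\N^5$. We have
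$e_1^{2M}=\sum_ix_i^{2M}$. Apply Lemma~\ref{lem:sym} with $I=\{1,2,3,4\}$,
$g=x_1^3x_2^2x_3$ and
\[
\ell_0(H)=[(x_1x_2x_3x_4)^{n-1}z^{m-1}]\,H .
\]
Since $R^2\equiv E_4^2\pmod{z^2}$, we obtain
\[
\br{e^a}_{5,n}=\br{\,[z^{m-1}]e^b\,}_{4,n-2}.
\]

For $m=1$ the right side is $0$ if $b_5>0$, and is $\br{E^b}_{4,2M-1}$
otherwise. So the largest value of $|a|$ is $2M+\cl(4,2M-1)=13M/2-9$, by
Lemma~\ref{lem:four}.

For $m=2$, recall that $e_i=E_i+zE_{i-1}$. Hence $[z]e^b$ is a sum of
monomials in the $E_i$ with at least $|b|-1$ factors. If $a$ is admissible, it
follows that $|b|\le\cl(4,2M)+1=9M/2-7$. Now take
$b=(2M-1,2M-5,0,M/2-1,0)$. Then $[z]e^b$ is the sum of
$E_1^{2M-2}E_2^{2M-5}E_4^{M/2-1}$ and of monomials with $\cl(4,2M)+1$ factors.
The former has bracket $1$ by Lemma~\ref{lem:four}, and the latter have
bracket $0$. So the largest value of $|a|$ is $13M/2-7$.

\medskip\noindent\textbf{Case 4: $m=M+1$.}
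Here $n=3M+1$ and $d=15M-20$. If $a$ is admissible and $a_1<3M$ or $a_2<3M$,
then \eqref{eq:three} gives
\[
3|a|\le26M-23<3(35M/4-8),
\]
because $M\ge8$. This gives the required bound. So assume that
$e^a=(e_1e_2)^{3M}e^b$ with $b\in\N^5$. Modulo the fourth powers of the
variables,
\[
(e_1e_2)^3\equiv e_3^2(\Sigma_{21}+e_3)\equiv
\Sigma_{3222}+\Sigma_{32211}+\Sigma_{3321}+\Sigma_{333}.
\]
Indeed, in $e_3^2\Sigma_{21}$ each monomial of type $3222$ occurs three times,
and each monomial of type $22221$ occurs four times. The other three sums make
up $e_3^2\cdot e_3$.

We raise this congruence to the power $M$, multiply by $e^bD_5$, and take the
coefficient of $x^{3M\one}$. The sums $\Sigma_{3321}$ and $\Sigma_{333}$
contribute nothing, because every monomial of $\Delta_5$ involves at least
four variables. For the other two sums, put $K=\Sigma_{222}+\Sigma_{2211}$ in
the variables $x_1,\dots,x_4$. Apply Lemma~\ref{lem:sym} with
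$I=\{1,2,3,4\}$, $g=x_1^3x_2^2x_3$ and
\[
\ell_0(H)=[(x_1x_2x_3x_4)^{3M}]\,K^M\,H|_{z=0}.
\]
The result is $0$ if $b_5>0$. Otherwise put $c=(b_1,b_2,b_3,b_4+1)$ and $N=M$.
Since $R|_{z=0}=E_4$, equation \eqref{eq:top} gives
\[
\br{e^a}_{5,n}=[x^{(3M-1)\one}]\,K^ME^cD_4=[x^{2\one}]\,K\cdot C_M(E^cD_4).
\]
The last expression is the sum of all the coefficients of the quadratic form
$C_M(E^cD_4)$, which is $\lambda_4(c)$.

If $a$ is admissible, then \eqref{eq:four} and Lemma~\ref{lem:local}(a) give
\[
4|a|\le(15M-20)+15M+(5M-14)=35M-34,
\]
so $|a|\le35M/4-9$. By the same lemma, the vector
$(4M-2,\,4M-5,\,0,\,3M/4-2,\,0)$ is admissible, and it attains this bound.
This completes the proof of Theorem~\ref{thm:five}. \qed

\end{document}
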